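\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dee}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Moments of sieve weights without contour shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

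\begin{abstract}
We give a short proof of the theorem of Granville, Koukoulopoulos and Maynard
on the $2k$th moments of truncated and smoothed divisor sums of the M\"obius
function. A convolution argument shows that the moments, suitably normalized,
are close to polynomials in the logarithm of the truncation point. The degree
and the sign of the leading coefficient are then found from Plancherel's formula
and the correlation of a random Euler product at two points. The only
combinatorial inequality needed is $\binom{2k-2}{k}\ge k-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An upper bound sieve replaces the full sum of $\mu(d)$ over the divisors of $n$
by a sum over the divisors up to some level $R$. In Selberg's method the cut-off
is softened, and one is led to the weights
\[
M_f(n;R):=\sum_{d|n}\mu(d)f\Bigl(\frac{\log d}{\log R}\Bigr),
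\]
with $f$ vanishing on $(1,\infty)$. The model case is $f=f_A$, where $A\ge0$ is
an integer and $f_A(t)=(1-t)^A$ for $t\le1$; the choice $A=0$ is the sharp
cut-off. To see how much the smoothing achieves, one computes the mean value of
$M_f(n;R)^{2k}$ over all integers $n$, which is
\[
\CM_{f,2k}(R):=\sum_{d_1,\dots,d_{2k}\ge1}
\frac{\prod_{j=1}^{2k}\mu(d_j)f(\log d_j/\log R)}{[d_1,\dots,d_{2k}]}.
\]

\subsection{The size of the moments}
The first results concerned the sharp cut-off. Dress, Iwaniec and Tenenbaum
\cite{DIT} proved that $\CM_{f_0,2}(R)$ has a positive limit, and Motohashi
\cite{Moto} found that $\CM_{f_0,4}(R)$ is asymptotic to a positive multiple of
$(\log R)^2$. Following work of de la Bret\`eche \cite{delaB} on multiple sums,
Balazard, Naimi and P\'etermann \cite{BNP} showed that $\CM_{f_0,2k}(R)$ is always
very close to a polynomial in $\log R$, but left its degree open in general.
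The question was settled, for every $A$, by Granville, Koukoulopoulos and
Maynard \cite[Theorem 1.3]{GKM}. Our purpose is to give a simpler proof of
their result.

\begin{thm}[Granville, Koukoulopoulos and Maynard]\label{main}
Let $k\ge1$ and $A\ge0$ be integers, and put
\[
\CE_{k,A}:=\max\Bigl\{\binom{2k}{k}-2k(A+1),\,-1\Bigr\}.
\]
There are positive constants $c_{k,A}$ and $c_k'$ with the following properties.
For $R\ge2$,
\begin{equation}\label{main1}
\CM_{f_A,2k}(R)=c_{k,A}(\log R)^{\CE_{k,A}}+O\bigl((\log R)^{\CE_{k,A}-1}\bigr).
\end{equation}
For $R\ge2$ and $x\ge R^{2k}$,
\begin{equation}\label{main2}
\frac1x\sum_{n\le x}\Bigl(\sum_{\substack{d|n\\ R/2<d\le R}}\mu(d)\Bigr)^{2k}
=c_k'(\log R)^{\binom{2k}{k}-2k}+O\bigl((\log R)^{\binom{2k}{k}-2k-1}\bigr).
\end{equation}
The implied constants depend only on $k$ and $A$.
\end{thm}

\begin{rem}
The proof gives more than \eqref{main1}: the quantity
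$(\log R)^{2kA}\CM_{f_A,2k}(R)$ equals a polynomial in $\log R$ up to
$O(e^{-c\sqrt{\log R}})$. For $A=0$ this is known from \cite{BNP}, with a
better error term. Like \cite{GKM}, we obtain no closed formula for
$c_{k,A}$ or $c_k'$.
\end{rem}

The proof in \cite[\S\S6--9]{GKM} shifts contours in a $2k$-fold Mellin
integral, recording at each stage which poles have been crossed and to what
order. The surviving terms are compared by solving an extremal problem for
subspaces of $\mathbb{Q}^{2k}$. A second argument, with further contour
integration, shows that the leading terms do not cancel. We need none of these
steps. The reason is that once we know the answer to be a polynomial, its degree
can be detected by estimates that average over $R$ and lose powers of
$\log\log R$. Such estimates follow from Fourier analysis in one variable.

\subsection{A heuristic argument}
This subsection is only a guide to the proof. Put $\sigma=1/\log R$. Viewed as
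a function of $\log R$, the sum $M_{f_0}(n;R)$ is a superposition of waves, and
the frequency $t$ occurs with density roughly $F(\sigma+it)/(\sigma+it)$, where
$F(s)=\prod_{p|n}(1-p^{-s})$. Since $|1-e^{i\theta}|^{2k}$ has mean value
$B=\binom{2k}{k}$, the average of $|F(\sigma+it)|^{2k}$ over $n$ has size
$\sigma^{1-B}$ when $t\asymp1$. A window of frequencies of width $\sigma$
produces a wave of amplitude about $\sigma|F(\sigma+it)|$, and there are about
$1/\sigma$ windows with $t\asymp1$. If different windows are rarely large for
the same $n$, the moment should have size
\[
\sigma^{-1}\cdot\sigma^{2k}\cdot\sigma^{1-B}=(\log R)^{B-2k}.
\]
Passing from $f_0$ to $f_A$ multiplies these amplitudes by $\sigma^A$. It does
not reduce the contribution of the window at $t=0$, which is about $1/\log R$.
This accounts for both terms in $\CE_{k,A}$.

\subsection{Outline of the paper}
In Section \ref{prep} we reduce the evaluation of the moments to two
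propositions. The first provides the polynomial and is proved in Section
\ref{poly}. The second determines its degree. It is proved in Section
\ref{bounds}, using an estimate for a random Euler product from Section
\ref{random}. Section \ref{dyadic} completes the proof of \eqref{main2}.

Several of our ideas have earlier sources. The factorization
\eqref{factor} is the starting point of \cite{BNP} and \cite{GKM}. It was shown
in \cite{GKM} that the dominant configurations have $k$ frequencies near some
$t$ and $k$ near $-t$, and a slightly lossy lower bound is used there to prove
that a leading coefficient is positive. Lemma \ref{spline} is a classical
property of multivariate truncated powers (see \cite{DM}), and replacing
harmonic sums by volumes of polytopes is a familiar way to find leading terms
(see, for example, \cite{Kim}). The random model is that of Kubilius \cite{Kub}.
Plancherel's formula is a standard tool in the study of divisors
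\cite{DIT,HT,BT}. Bounding a high moment through H\"older's inequality and the
correlations of a random Euler product is in the spirit of Harper's work
\cite{Har}. No result of these papers is assumed below.

\subsection{Notation}
We fix $k$ and $A$. Implied constants may depend on them, as may the positive
constant $c$, whose value can change from line to line. We put
\[
B:=\binom{2k}{k},\qquad E:=\CE_{k,A}+2kA=\max\{B-2k,\,2kA-1\},
\]
and note that $E\ge0$. We write $\CS^*$ for the set of non-empty subsets of
$\{1,\dots,2k\}$. For $I\in\CS^*$ we put $s_I=\sum_{j\in I}s_j$ and let
$\bs e_I\in\R^{2k}$ be the indicator vector of $I$; also $\bs1=(1,\dots,1)$.
The symbol $u_+^A$ means $u^A$ for $u\ge0$ (with $0^0=1$) and $0$ for $u<0$.
A factor $Y^{O(1)}$ is a positive quantity lying between $Y^{-C}$ and $Y^C$ for
some constant $C$. Fourier transforms are normalized by
$\hat h(t)=\int_\R h(u)e^{-itu}\dee u$, and $\|\cdot\|_r$ is the norm of
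$L^r(\R)$.

We use the following classical estimates \cite[\S\S6.1--6.2]{MV}. For $x\ge1$,
\begin{equation}\label{PNT}
\sum_{n\le x}\mu(n)\ll xe^{-c\sqrt{\log x}},\qquad
\sum_{n\le x}\frac{\mu(n)}{n}\ll e^{-c\sqrt{\log x}}.
\end{equation}
For $\sigma>0$ and $y\in\R$,
\begin{equation}\label{zeta}
|\zeta(1+\sigma+iy)|=\frac{(\log(3+|y|))^{O(1)}}{\min\{1,\sigma+|y|\}}.
\end{equation}

\section{Initial preparations}\label{prep}

We treat the two parts of the theorem together. Let $\kappa\in\{0,1\}$, where
$\kappa=1$ is allowed only if $A=0$. Define
\[
g(u):=u_+^A-\kappa(u-\log2)_+^A,\qquad
\Phi(L):=\sum_{d_1,\dots,d_{2k}\ge1}
\frac{\prod_{j=1}^{2k}\mu(d_j)g(L-\log d_j)}{[d_1,\dots,d_{2k}]}.
\]
If $\kappa=0$, then $\Phi(\log R)=(\log R)^{2kA}\CM_{f_A,2k}(R)$. If $\kappa=1$,
then $g(\log R-\log d)$ is the indicator function of $R/2<d\le R$, so
$\Phi(\log R)$ is the mean value belonging to \eqref{main2}.

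\begin{prop}\label{prop-poly}
There is a real polynomial $Q$ such that $\Phi(L)=Q(L)+O(e^{-c\sqrt L})$ for
$L\ge0$.
\end{prop}

\begin{prop}\label{prop-size}
Let $\CI(\sigma):=\int_0^\infty\Phi(u)e^{-2k\sigma u}\dee u$. For
$0<\sigma\le1/4$ we have
\[
\sigma^{-E-1}\ll\CI(\sigma)\ll\sigma^{-E-1}(\log(1/\sigma))^{4k-2}.
\]
\end{prop}

\begin{proof}[Deduction of \eqref{main1}]
By Proposition \ref{prop-poly},
$\CI(\sigma)=\int_0^\infty Q(u)e^{-2k\sigma u}\dee u+O(1)$. Proposition
\ref{prop-size} shows that $\CI(\sigma)$ is unbounded as $\sigma\to0^+$, so
$Q\neq0$. If $c_0u^r$ is the leading term of $Q$, then
$\CI(\sigma)\sim c_0\,r!\,(2k\sigma)^{-r-1}$. Proposition \ref{prop-size} now
forces $r=E$ and $c_0>0$. Hence
\begin{equation}\label{Phi-asymp}
\Phi(L)=c_0L^E+O(L^{E-1})\qquad(L\ge\log2),
\end{equation}
and the case $\kappa=0$ is \eqref{main1}.
\end{proof}

The proofs of both propositions involve the Dirichlet series
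\begin{equation}\label{D}
D(\bs s):=\sum_{d_1,\dots,d_{2k}\ge1}
\frac{\prod_{j=1}^{2k}\mu(d_j)d_j^{-s_j}}{[d_1,\dots,d_{2k}]}
=\prod_p\Bigl(1+\sum_{I\in\CS^*}\frac{(-1)^{\#I}}{p^{1+s_I}}\Bigr),
\end{equation}
which converges absolutely when $\Re s_j>0$ for all $j$.

\section{Approximation by a polynomial}\label{poly}

\subsection{An auxiliary result}
A finite set $\CL$ of linear forms on $\R^{2k}$ divides the space into
\emph{cells}: two points lie in the same cell if each form of $\CL$ has the
same sign (positive, negative or zero) at both. We call $V:\R^{2k}\to\R$ a
\emph{spline of degree at most $K$} if it vanishes outside $[0,\infty)^{2k}$
and, for some $\CL$, agrees on each cell with a polynomial of degree at most
$K$. For example,
\[
G(\bs x):=\prod_{j=1}^{2k}(x_j)_+^A
\]
is a spline of degree at most $2kA$.

\begin{lem}\label{spline}
Let $V$ be a spline of degree at most $K$, and let $\bs e$ be a non-zero vector
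in $[0,\infty)^{2k}$. Then $\bs x\mapsto\int_0^\infty V(\bs x-u\bs e)\dee u$ is
a spline of degree at most $K+1$.
\end{lem}

\begin{proof}
The integral vanishes outside $[0,\infty)^{2k}$. Enlarge the set $\CL$ attached
to $V$ to include the coordinate forms, and rescale each $\ell\in\CL$ so that
$\ell(\bs e)\in\{0,1\}$. Then $\ell(\bs x-u\bs e)$ is either $\ell(\bs x)$ or
$\ell(\bs x)-u$. Let $\CL'$ consist of the forms in $\CL$ and their pairwise
differences, and let $\bs x$ range over one cell of $\CL'$.

The numbers $\ell(\bs x)$, $\ell\in\CL$, keep their signs and their relative
order on this cell. So the distinct positive values among those with
$\ell(\bs e)=1$ can be listed as $\ell_1(\bs x)<\dots<\ell_r(\bs x)$, with forms
$\ell_i$ independent of $\bs x$. Put $\ell_0=0$. For
$\ell_{i-1}(\bs x)<u<\ell_i(\bs x)$, the point $\bs x-u\bs e$ lies in a cell of
$\CL$ that depends only on $i$. Let $q_i$ be the polynomial representing $V$
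there. For $u>\ell_r(\bs x)$, the point has a negative coordinate. The integral
therefore equals
\[
\sum_{i=1}^r\int_{\ell_{i-1}(\bs x)}^{\ell_i(\bs x)}q_i(\bs x-u\bs e)\dee u,
\]
which is a polynomial in $\bs x$ of degree at most $K+1$.
\end{proof}

It follows that for each $\CJ\subset\CS^*$ the function
\[
V_\CJ(\bs x):=\int_{[0,\infty)^\CJ}G\Bigl(\bs x-\sum_{I\in\CJ}u_I\bs e_I\Bigr)
\prod_{I\in\CJ}\mathrm{d}u_I
\]
is a spline of degree at most $K:=2kA+4^k$. Only finitely many forms $\ell$ are
needed to describe these splines. Hence there is a constant $C\ge1$ such that,
for any $U\ge1$ and $\bs y\in[0,4^kU]^{2k}$, each of the quantities
$\ell(L\bs1-\bs y)=L\ell(\bs1)-\ell(\bs y)$ has constant sign for $L\ge CU$.
Consequently,
\begin{equation}\label{ray}
L\mapsto V_\CJ(L\bs1-\bs y)\ \text{ is a polynomial of degree at most $K$ on }
[CU,\infty).
\end{equation}

\subsection{Proof of Proposition \ref{prop-poly}}
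Write
\begin{equation}\label{factor}
D(\bs s)\prod_{j=1}^{2k}(1-\kappa2^{-s_j})
=\Bigl(\sum_{n_1,\dots,n_{2k}\ge1}
\frac{b(\bs n)}{n_1^{s_1}\cdots n_{2k}^{s_{2k}}}\Bigr)
\prod_{I\in\CS^*}\zeta(1+s_I)^{(-1)^{\#I}}.
\end{equation}
Dividing the Euler factor at $p$ in \eqref{D} by that of the product of zeta
functions leaves a fixed power series in the variables $p^{-1-s_I}$. It has
constant term $1$, has no linear terms, and converges in the open unit polydisc.
When $\Re s_j=-1/(8k)$ for all $j$, these variables have modulus at most
$p^{-3/4}$. Therefore
\begin{equation}\label{b}
\sum_{\bs n}|b(\bs n)|(n_1\cdots n_{2k})^{1/(8k)}
\ll\prod_p\bigl(1+O(p^{-3/2})\bigr)\ll1.
\end{equation}

Let $\nu_I$ be the measure on $[0,\infty)$ that gives the point $\log n$ the
mass $1/n$ if $\#I$ is even, and the mass $\mu(n)/n$ if $\#I$ is odd. The factor
$1-\kappa2^{-s_j}$ converts the weight $(L-\log d_j)_+^A$ into $g(L-\log d_j)$.
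So, comparing coefficients in \eqref{factor} and writing
$\log\bs n=(\log n_j)_j$, we obtain
\begin{equation}\label{conv}
\Phi(L)=\sum_{\bs n}b(\bs n)\int
G\Bigl(L\bs1-\log\bs n-\sum_{I\in\CS^*}u_I\bs e_I\Bigr)
\prod_{I\in\CS^*}\mathrm{d}\nu_I(u_I).
\end{equation}
The integrand lies in $[0,L^{2kA}]$, is monotonic in each $u_I$, and vanishes
unless every $u_I\le L$.

Fix $U\ge1$ and suppose that $CU\le L\le4CU$. Let $\lambda_I$ be Lebesgue
measure on $[0,\infty)$ if $\#I$ is even, and zero otherwise. Decompose
\[
\nu_I=\lambda_I+\rho_I+\eta_I,
\]
where $\rho_I$ and $\eta_I$ are the restrictions of $\nu_I-\lambda_I$ to $[0,U]$
and to $(U,\infty)$, respectively. All of these measures have total variation
$O(L)$ on $[0,L]$. Moreover, $\eta_I$ gives mass $O(e^{-c\sqrt U})$ to every
bounded interval, by \eqref{PNT} and the estimate
$\sum_{n\le x}1/n=\log x+\gamma+O(1/x)$.

Insert the decomposition into \eqref{conv} and expand. In a term containing
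some $\eta_I$, we apply partial summation in the variable $u_I$ and bound the
remaining integrals and the sum over $\bs n$ trivially. Such a term is
$\ll L^{O(1)}e^{-c\sqrt U}$. By \eqref{b}, the vectors $\bs n$ with some
$n_j>e^U$ contribute $\ll L^{O(1)}e^{-U/(8k)}$.

In each remaining term, let $\CJ$ be the set of $I$ for which $\lambda_I$ was
chosen. Integrating first over the $u_I$ with $I\in\CJ$, and putting
$\bs y=\log\bs n+\sum_{I\notin\CJ}u_I\bs e_I$, we bring the term to the form
\[
\int V_\CJ(L\bs1-\bs y)\dee\rho(\bs y),
\]
where $\rho$ is a finite signed measure on $[0,4^kU]^{2k}$ that does not depend
on $L$. By \eqref{ray}, this is a polynomial in $L$ of degree at most $K$. We
have thus found a real polynomial $Q_U$ of degree at most $K$ such that
\begin{equation}\label{local}
\Phi(L)=Q_U(L)+O(e^{-c\sqrt U})\qquad(CU\le L\le4CU).
\end{equation}

It remains to remove the dependence on $U$. By \eqref{local}, we have
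$Q_{2U}-Q_U\ll e^{-c\sqrt U}$ on $[2CU,4CU]$. All norms on the space of
polynomials of degree at most $K$ are equivalent, so after rescaling by $U$ we
see that the same bound holds on $[0,4CU]$. Hence the polynomials $Q_{2^j}$
converge to a polynomial $Q$, and on $[0,C2^{j+2}]$ we have
\[
Q-Q_{2^j}\ll\sum_{i\ge j}e^{-c2^{i/2}}\ll e^{-c2^{j/2}}.
\]
For $L\ge C$, we combine this with \eqref{local}, choosing $U=2^j$ so that
$CU\le L<2CU$. For $L<C$ the proposition is trivial. \qed

\section{A random Euler product}\label{random}

Let $\CP$ be a random set of primes that contains each $p$ independently with
probability $1/p$. Let $\CD$ be the set of square-free integers all of whose
prime factors lie in $\CP$, and put
\[
S(u):=\sum_{d\in\CD}\mu(d)g(u-\log d),\qquad
F(s):=\sum_{d\in\CD}\frac{\mu(d)}{d^s}=\prod_{p\in\CP}(1-p^{-s}).
\]
Given square-free $d_1,\dots,d_{2k}$, the probability that they all belong to
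$\CD$ is $1/[d_1,\dots,d_{2k}]$. Since \eqref{D} converges absolutely, $F(s)$
almost surely converges absolutely for $\Re s>0$, and
\[
\E[S(u)^{2k}]=\Phi(u),\qquad
\E[F(s_1)\cdots F(s_{2k})]=D(\bs s)\quad(\Re s_j>0).
\]

For $\sigma>0$, let $h_\sigma(u):=S(u)e^{-\sigma u}$. This function is real and
supported on $[0,\infty)$. Almost surely it lies in $L^1\cap L^2$, being an
absolutely convergent combination of translates of $g(u)e^{-\sigma u}$. We have
\begin{equation}\label{hhat}
\CI(\sigma)=\E\|h_\sigma\|_{2k}^{2k},\qquad
\hat h_\sigma(t)=\frac{A!\,(1-\kappa2^{-s})}{s^{A+1}}F(s)\quad(s=\sigma+it).
\end{equation}

From now on $0<\sigma\le1/2$, and we write
\[
\langle y\rangle:=\min\{1,\sigma+|y|\},\qquad
J_T:=[T-\sigma,\,3T/2-\sigma)\quad(T\ge\sigma).
\]
Thus $J_T$ has length $T/2$, and $|\sigma+it|\asymp T$ for $t\in J_T$. These
intervals are short enough that, in the next lemma, the only resonance between
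the two frequencies occurs at $t=t_0$.

\begin{lem}\label{twopoint}
Let $\beta:=2\binom{2k-2}{k}$. For $T\ge\sigma$ and $t_0,t\in J_T$, we have
\[
\E\bigl[|F(\sigma+it_0)|^2|F(\sigma+it)|^{2k-2}\bigr]
=\sigma^{1-B}\min\{1,T\}^B
\Bigl(\frac{\sigma}{\langle t-t_0\rangle}\Bigr)^{\beta}(\log(3+T))^{O(1)}.
\]
\end{lem}

\begin{proof}
The expectation equals $D(\bs s)$, where $s_1=\overline{s_2}=\sigma+it_0$ and
$s_{2j-1}=\overline{s_{2j}}=\sigma+it$ for $2\le j\le k$. The Euler factor at
$p$ is $1+(w_p-1)/p$, where $w_p=\prod_j(1-p^{-s_j})\in[0,4^k]$. Its logarithm
is therefore $\sum_{I\in\CS^*}(-1)^{\#I}\Re(p^{-1-s_I})+O(p^{-2})$. Summing over
$p$ and applying \eqref{zeta}, we find that
\[
D(\bs s)\asymp\prod_{I\in\CS^*}|\zeta(1+s_I)|^{(-1)^{\#I}}
=(\log(3+T))^{O(1)}\prod_{I\in\CS^*}\langle\Im s_I\rangle^{-(-1)^{\#I}}.
\]
Now $\Im s_I=mt+a(t_0-t)$, where $m$ is the number of odd elements of $I$ minus
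the number of even elements, and $a=\mathbf 1_{1\in I}-\mathbf 1_{2\in I}$.

There are $\sum_j\binom kj^2=B$ subsets with $m=0$, including the empty set, and
they all have even size. Exactly $2\sum_j\binom{k-1}{j}\binom{k-1}{j+1}=\beta$
of them have $a\ne0$. The non-empty sets with $m=0$ thus contribute
$\sigma^{-(B-1-\beta)}\langle t-t_0\rangle^{-\beta}$ to the last product.

If $m\ne0$, then
\[
T\gg\sigma+|\Im s_I|\ge\sigma+t-|t-t_0|\ge T/2,
\]
so $\langle\Im s_I\rangle\asymp\min\{1,T\}$. The sum of $(-1)^{\#I}$ over all
subsets is $0$, so its sum over those with $m\neq0$ is $-B$. These sets
therefore contribute $\asymp\min\{1,T\}^B$, and the lemma follows.
\end{proof}

\section{Lower and upper bounds}\label{bounds}

We now prove Proposition \ref{prop-size}. Both bounds are governed by the
quantity
\[
W(T):=\sigma^{2k-1-B}\,T^{B+1-2k(A+1)}.
\]
It is monotonic in $T$, with $W(\sigma)=\sigma^{-2kA}$ and
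$W(1)=\sigma^{-(B-2k+1)}$. Hence
\begin{equation}\label{W}
\max_{\sigma\le T\le1}W(T)=\max\{W(\sigma),W(1)\}=\sigma^{-E-1},
\end{equation}
and when $A=0$ the maximum is attained at $T=1$.

\subsection{The lower bound}
Since $h_\sigma(u)=h_{\sigma/2}(u)e^{-\sigma u/2}$ is supported on $[0,\infty)$,
H\"older's inequality gives
$\|h_\sigma\|_r\ll\sigma^{1/(2k)-1/r}\|h_{\sigma/2}\|_{2k}$ for $r\in\{1,2\}$.
By Plancherel's formula,
\[
\|\hat h_\sigma\|_{2k}^{2k}
\le\|\hat h_\sigma\|_\infty^{2k-2}\|\hat h_\sigma\|_2^2
\le2\pi\|h_\sigma\|_1^{2k-2}\|h_\sigma\|_2^2
\ll\sigma^{2-2k}\|h_{\sigma/2}\|_{2k}^{2k}.
\]
We take expectations and keep only the frequencies in $J_T$, where
$T\in\{\sigma,1\}$ attains the maximum in \eqref{W}. If $\kappa=1$, we choose
$T=1$. Then $J_T\subset[1/2,3/2]$, and so
$|1-2^{-\sigma-it}|\ge2^{-\sigma}\sin(t\log2)\gg1$ on $J_T$. In all cases,
\eqref{hhat} and Lemma \ref{twopoint} with $t_0=t$ yield
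\[
\CI(\sigma/2)\gg\sigma^{2k-2}\,T^{-2k(A+1)}
\int_{J_T}\E|F(\sigma+it)|^{2k}\dee t\gg W(T)=\sigma^{-E-1}.
\]
This is the lower bound in Proposition \ref{prop-size}.

\subsection{The upper bound}
Let $T$ run over the numbers $(3/2)^j\sigma$ with $j\ge0$, so that the intervals
$J_T$ partition $[0,\infty)$. Put
\[
H_T(u):=\frac1{2\pi}\int_{J_T}\hat h_\sigma(t)e^{itu}\dee t.
\]
As $h_\sigma$ is real, we have $h_\sigma=2\sum_T\Re H_T$ in $L^2$. A subsequence
of the partial sums converges almost everywhere, so Fatou's lemma and
Minkowski's inequality give
\begin{equation}\label{mink}
\CI(\sigma)^{1/(2k)}\le2\sum_T\bigl(\E\|H_T\|_{2k}^{2k}\bigr)^{1/(2k)}.
\end{equation}
By Plancherel's formula and \eqref{hhat},
\begin{equation}\label{piece}
\|H_T\|_{2k}^{2k}\le\|H_T\|_2^2\|H_T\|_\infty^{2k-2}
\ll T^{-2k(A+1)}\int_{J_T^{2k-1}}|F(\sigma+it_0)|^2
\prod_{j=1}^{2k-2}|F(\sigma+it_j)|\dee\bs t,
\end{equation}
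where $\bs t=(t_0,\dots,t_{2k-2})$.

Suppose that $k\ge2$. Then $\beta=2\binom{2k-2}{k}\ge2k-2$: equality holds for
$k=2$, and for $k\ge3$ we have $\binom{2k-2}{k}\ge2k-2$ because $1\le k\le2k-3$.
Since $\sigma\le\langle y\rangle$ for all $y$, H\"older's inequality and Lemma
\ref{twopoint} show that the integrand in \eqref{piece} has expectation at most
\begin{multline*}
\prod_{j=1}^{2k-2}
\Bigl(\E\bigl[|F(\sigma+it_0)|^2|F(\sigma+it_j)|^{2k-2}\bigr]\Bigr)^{1/(2k-2)}\\
\le\sigma^{1-B}\min\{1,T\}^B(\log(3+T))^{O(1)}
\prod_{j=1}^{2k-2}\frac{\sigma}{\langle t_j-t_0\rangle}.
\end{multline*}
For $k=1$ the final bound holds as well, with an empty product, directly from
the lemma. We integrate over $t_1,\dots,t_{2k-2}$ using
\[
\int_{J_T}\frac{\mathrm{d}t}{\langle t-t_0\rangle}\ll(1+T)\log(1/\sigma),
\]
and then over $t_0$. This gives
\[
\E\|H_T\|_{2k}^{2k}\ll
\sigma^{2k-1-B}\,T^{1-2k(A+1)}\min\{1,T\}^B
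\bigl((1+T)\log(1/\sigma)\bigr)^{2k-2}(\log(3+T))^{O(1)}.
\]
In other words,
\[
\E\|H_T\|_{2k}^{2k}\ll(\log(1/\sigma))^{2k-2}\times
\begin{cases}
W(T)&\text{if }T\le1,\\
W(1)\,T^{-1-2kA}(\log(3+T))^{O(1)}&\text{if }T>1.
\end{cases}
\]
There are $O(\log(1/\sigma))$ values $T\le1$ in \eqref{mink}, while the terms
with $T>1$ are dominated by a convergent geometric series. By \eqref{W}, we
conclude that $\CI(\sigma)\ll\sigma^{-E-1}(\log(1/\sigma))^{4k-2}$. This proves
Proposition \ref{prop-size}, and with it \eqref{Phi-asymp} and \eqref{main1}.
\qed

\section{Dyadic intervals}\label{dyadic}

It remains to deduce \eqref{main2}. Take $A=0$ and $\kappa=1$, so that $E=B-2k$,
and put $L=\log R$. Expanding the power shows that the left side of
\eqref{main2} equals $\Phi(L)-\Sigma/x$, where
\[
\Sigma:=\sum_{R/2<d_1,\dots,d_{2k}\le R}\mu(d_1)\cdots\mu(d_{2k})
\Bigl\{\frac{x}{[d_1,\dots,d_{2k}]}\Bigr\}
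\]
and $\{\cdot\}$ is the fractional part. In view of \eqref{Phi-asymp}, we must
show that $\Sigma\ll xL^{E-1}$. The trivial bound $|\Sigma|\le R^{2k}$ does this
if $k\ge2$, since then $E\ge2$. It also suffices if $k=1$ and either
$x\ge R^2L$ or $R$ is bounded.

We may therefore assume that $k=1$, that $R$ is large, and that
$R^2\le x\le R^2L$. Our goal is then $\Sigma\ll R^2/L$. (For the cut-off
$d\le R$, a much stronger result of this kind is due to de la Bret\`eche, Dress
and Tenenbaum \cite{BDT}.)

Write $a|d^\infty$ if every prime factor of $a$ divides $d$, and let $\tau$ be
the divisor function. For $y\ge1$, estimate \eqref{PNT} gives
\begin{equation}\label{coprime}
\sum_{\substack{n\le y\\(n,d)=1}}\mu(n)
=\sum_{\substack{a\le y\\ a|d^\infty}}\sum_{n\le y/a}\mu(n)
\ll\sum_{\substack{a\le y\\ a|d^\infty}}\frac{y/a}{(\log(2y/a))^5}
\ll\frac{y}{(\log2y)^5}\sum_{a|d^\infty}\frac1{\sqrt a}
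\ll\frac{\tau(d)\,y}{(\log2y)^5}.
\end{equation}

The number of pairs with $r:=(d_1,d_2)>L$ is at most
$\sum_{r>L}(R/r)^2\ll R^2/L$. In the other pairs we write $d_1=d$ and $d_2=rn$,
and obtain
\[
\Sigma=\sum_{r\le L}\mu(r)\sum_{\substack{R/2<d\le R\\ r|d}}\mu(d)
\sum_{\substack{R/(2r)<n\le R/r\\(n,d)=1}}\mu(n)\Bigl\{\frac{x}{dn}\Bigr\}
+O\Bigl(\frac{R^2}{L}\Bigr).
\]
In the innermost sum, $x/(dn)$ is monotonic in $n$ and at most
$4xr/R^2\le4L^2$. Its fractional part thus has total variation $O(L^2)$. By
partial summation and \eqref{coprime}, the innermost sum is
$\ll\tau(d)R/(rL^3)$. Since $\sum_{d\le R}\tau(d)\ll RL$, the triple sum is
$\ll R^2(\log L)/L^2$. Hence $\Sigma\ll R^2/L$, and the proof of Theorem
\ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BNP} M. Balazard, M. Naimi and Y.-F. S. P\'etermann,
\emph{\'Etude d'une somme arithm\'etique multiple li\'ee \`a la fonction de
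M\"obius}, Acta Arith. \textbf{132} (2008), 245--298.

\bibitem{delaB} R. de la Bret\`eche,
\emph{Estimation de sommes multiples de fonctions arithm\'etiques},
Compos. Math. \textbf{128} (2001), 261--298.

\bibitem{BDT} R. de la Bret\`eche, F. Dress and G. Tenenbaum,
\emph{Remarques sur une somme li\'ee \`a la fonction de M\"obius},
Mathematika \textbf{66} (2020), 416--421.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum,
\emph{On moments of the Erd\H{o}s--Hooley Delta-function}, arXiv:2512.05652.

\bibitem{DM} W. Dahmen and C. A. Micchelli,
\emph{The number of solutions to linear Diophantine equations and multivariate
splines}, Trans. Amer. Math. Soc. \textbf{308} (1988), 509--532.

\bibitem{DIT} F. Dress, H. Iwaniec and G. Tenenbaum,
\emph{Sur une somme li\'ee \`a la fonction de M\"obius},
J. Reine Angew. Math. \textbf{340} (1983), 53--58.

\bibitem{GKM} A. Granville, D. Koukoulopoulos and J. Maynard,
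\emph{Sieve weights and their smoothings},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 1089--1177;
arXiv:1606.06781.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors},
Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{Har} A. J. Harper,
\emph{Moments of random multiplicative functions, II: High moments},
Algebra Number Theory \textbf{13} (2019), 2277--2321.

\bibitem{Kim} S. Kim, \emph{On the reciprocal sum of lcm of $k$-tuples},
arXiv:2106.01638.

\bibitem{Kub} J. Kubilius, \emph{Probabilistic methods in the theory of numbers},
Translations of Mathematical Monographs 11, American Mathematical Society, 1964.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative number theory I. Classical theory},
Cambridge Studies in Advanced Mathematics 97, Cambridge University Press, 2007.

\bibitem{Moto} Y. Motohashi,
\emph{A multiple sum involving the M\"obius function},
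Publ. Inst. Math. (Beograd) (N.S.) \textbf{76(90)} (2004), 31--39.

\end{thebibliography}
\end{document}
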